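\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Db}{\D^{\mathrm{b}}}
\newcommand{\DQ}{\D_{\mathrm{Qgr}}}
\newcommand{\DT}{\D^{\mathrm{Tors}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uExt}{\underline{\Ext}}
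\newcommand{\RHom}{\RR\uHom}
\newcommand{\RG}{\RR\Gamma}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\w}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Serre duality for dg-algebras via the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for Serre duality on the noncommutative space of a locally finite connected dg-algebra, with no Noetherian or cohomological boundedness hypothesis. We show that the condition holds as soon as the residue field is reflexive with respect to one bimodule of finite type. In particular, in the Serre duality theorem of Brown--Sridhar, which requires a balanced dualizing dg-module, either ``balanced'' or ``dualizing'' may be omitted. We also prove their conjecture that every Gorenstein dg-algebra has a balanced dualizing dg-module.
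\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field, and write $(-)^*$ for the graded $\kk$-dual. On a projective $\kk$-scheme $V$, Serre duality provides a complex $\omega_V$ and natural isomorphisms $H^j(V,\mathcal F)^*\cong\Ext^{-j}(\mathcal F,\omega_V)$. Artin--Zhang \cite{AZ} attached a noncommutative projective scheme to each Noetherian connected graded algebra, and Yekutieli--Zhang \cite{YZ} proved Serre duality for it when the algebra has a balanced dualizing complex in the sense of \cite{Ye}. By Van den Bergh's theorem \cite{VdB}, such a complex exists exactly when the algebra and its opposite satisfy condition $\chi$ and have finite local cohomological dimension. If the dualizing object need not be coherent, finite cohomological dimension is enough \cite{YZ,Jo1}.

Brown--Sridhar \cite{BS1,BS2} extended this theory to connected differential bigraded algebras, which we call dg-algebras. The space associated to a dg-algebra $A$ is described by the quotient $\DQ(A)$ of the derived category $\D(A)$ by torsion objects. We write $\w M$ for the image of $M\in\D(A)$, we let $\Ext^j$ denote morphisms of degree $j$ in $\DQ(A)$, and we set $\RR^j\Gamma(\w M)=\Ext^j(\w A,\w M)$. Brown--Sridhar work with the dg-algebras that we call Noetherian (Setup~\ref{setup:noeth}).

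\begin{thm}[{\cite[Theorem 1.3]{BS2}}]\label{thm:BS}
If a Noetherian dg-algebra $A$ has a balanced dualizing dg-module $R$, then $\RR^j\Gamma(\w M)\cong\Ext^{-j-1}(\w M,\w R)^*$ for all $M\in\Db(A)$ and $j\in\Z$.
\end{thm}

Brown--Soto Levins--Sridhar \cite{BSS} then proved that this hypothesis holds if and only if $H^0(A)$ satisfies Van den Bergh's conditions. They also proved local duality assuming only finite local cohomological dimension. These conditions concern all finitely generated modules, and they are not easy to verify. For instance, Brown--Sridhar conjectured that every Gorenstein dg-algebra has a balanced dualizing dg-module \cite[Conjecture 3.22]{BS2}, and the result on Gorenstein dg-algebras in \cite[Corollary 1.3]{BSS} still assumes that $H^0(A)$ has a balanced dualizing complex.

\medskip
We show that Serre duality is decided by the residue field alone. Say that a dg-module $M$ has \emph{finite type} if its cohomology is finite dimensional in each internal degree and vanishes in sufficiently negative internal degrees. Let $\RG_\m$ be the derived torsion functor (Section~\ref{sec:torsion}). Our first result gives the exact condition for Serre duality.

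\begin{thm}\label{thm:main}
Let $A$ be a connected dg-algebra of finite type, and set $R=\RG_\m(A)^*$. The following are equivalent.
\begin{enumerate}
\item There are an object $\omega\in\DQ(A)$ and isomorphisms $\RR^0\Gamma(\w M)^*\cong\Ext^0(\w M,\omega)$ natural in the perfect dg-module $M$.
\item For every $M\in\D(A)$, every perfect dg-module $P$, and every $j\in\Z$, there is a natural isomorphism
\[
\Ext^j(\w P,\w M)^*\cong\Ext^{-j-1}\bigl(\w M,\w{P\otimes^{\mathbf L}_AR}\bigr).
\]
In particular, $\RR^j\Gamma(\w M)^*\cong\Ext^{-j-1}(\w M,\w R)$.
\item The object $\w A$ is compact in $\DQ(A)$.
\item The canonical map $\kk\otimes_A^{\mathbf L}\RG_\m(A)\to\kk$ is an isomorphism.
\end{enumerate}
\end{thm}

When these conditions hold, we say that $A$ \emph{satisfies Serre duality}. The dual is taken on the left because sheaf cohomology can be infinite dimensional in this generality. Our main result is a way to verify the conditions without knowing anything about local cohomology.

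\begin{thm}\label{thm:reflexive}
Let $A$ be a connected dg-algebra of finite type. Suppose there is a dg-bimodule $X$ of finite type for which the two biduality maps
\[
\kk\to\RHom_{A^\op}(\RHom_A(\kk,X),X),\qquad \kk\to\RHom_{A}(\RHom_{A^\op}(\kk,X),X)
\]
are isomorphisms. Then $A$ and $A^\op$ satisfy Serre duality.
\end{thm}

Theorem~\ref{thm:BS} requires a bimodule for which all finitely generated modules are reflexive and whose local cohomology is $A^*$. Theorem~\ref{thm:reflexive} requires only that $\kk$ be reflexive. The algebra need not be Noetherian or cohomologically bounded, $X$ need not be finitely generated, and $\uExt_A(\kk,X)$ may be infinite dimensional. For Noetherian $A$, it follows that either half of the hypothesis ``balanced dualizing'' is enough for Serre duality (Corollary~\ref{cor:either}). We can also recognize balanced dualizing dg-modules on the residue field.

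\begin{thm}\label{thm:balanced}
A Noetherian dg-algebra $A$ has a balanced dualizing dg-module if and only if there is a dg-bimodule $X$, lying in $\Db(A)$ and in $\Db(A^\op)$, such that $\uExt^*_A(\kk,X)$ and $\uExt^*_{A^\op}(\kk,X)$ are one-dimensional. In that case $R=\RG_\m(A)^*$ is balanced dualizing, and on each side it is isomorphic to a shift of $X$.
\end{thm}

The case $X=A$ proves the conjecture of Brown--Sridhar (Corollary~\ref{cor:conj}).

Some hypothesis is needed for Serre duality. Example~\ref{ex:fail} gives a dg-algebra that fails it although $H^0(A)$ is commutative and Noetherian and $H(A)$ is a finitely generated right $H^0(A)$-module. We do not know whether it can fail when $H(A)$ is finitely generated on both sides; see Remark~\ref{rem:open}.

The link between duality and compactness goes back to Neeman \cite{Ne}, and it is used for noncommutative projective schemes in \cite{Jo1,BV}. The description of $\RG_\m$ as a tensor product is known under finite cohomological dimension \cite{VdB,Jo2,BV,BSS}, and when $\kk$ is proxy-small \cite{DGI}. Over commutative local rings, tests for dualizing complexes on the residue field are classical \cite[Proposition V.3.4]{Har}, \cite[Section 8]{Chr}.

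\subsection*{Overview of the paper}
Section~\ref{sec:prelim} fixes conventions and discusses torsion. In Section~\ref{sec:local} we characterize local duality, deduce it from the reflexivity of $\kk$, and prove Theorem~\ref{thm:balanced}. Theorems~\ref{thm:main} and~\ref{thm:reflexive} are proved in Section~\ref{sec:serre}. Section~\ref{sec:app} treats Gorenstein dg-algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dg-algebras and dg-modules}
We use the grading conventions of \cite{BS2}. Thus $M^j_i$ has cohomological degree $j$ and internal degree $i$, differentials preserve the internal degree, $M(n)_i=M_{i+n}$, and $M[n]^j=M^{j+n}$. The word ``degree'' by itself means internal degree, while $\D^{\le j}$, $\D^{\ge j}$, $\D^+$ and the truncations $\tau^{\le j}$, $\tau^{\geq j}$ refer to cohomological degree.

\begin{setup}\label{setup}
Throughout, $A$ is a dg-algebra of finite type that is \emph{connected}, meaning $A_0=A^0_0=\kk$ and $A_i=0$ for $i<0$. We put $\m=A_{\ge1}$ and $A^e=A^\op\otimes_\kk A$.
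\end{setup}

Modules are right dg-modules unless we say otherwise, and bimodules are dg-$A^e$-modules. A module is \emph{perfect} if it lies in the thick subcategory generated by the $A(i)$. We write $M_{<d}=M/M_{\ge d}$, and from now on $\otimes$ means $\otimes^{\mathbf L}_A$. Adjunction gives
\begin{equation}\label{eq:adj}
(M\otimes N)^*\cong\RHom_A(M,N^*)\cong\RHom_{A^\op}(N,M^*).
\end{equation}

\begin{lem}\label{lem:basic}
Let $M$ and $N$ be modules.
\begin{enumerate}
\item If $M$ has finite type, then it is the homotopy colimit of a sequence of perfect modules.
\item If $H(M)$ lives in degrees $\ge e$ and $H(N)$ lives in degrees $<e$, then $\Hom_{\D(A)}(M,N[j])=0$ for all $j$.
\item If $H(M)$ is finite dimensional, then $M$ lies in the thick subcategory generated by the $\kk(i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $F\to M$ is a map whose cone $K$ has cohomology in degrees $\geq i$. Attach to $F$ one cohomological shift of $A(-i)$ for each element of a basis of $H(K)_i$. Since $A_0=\kk$, the new cone has cohomology in degrees $>i$. If $H(M)$ lives in degrees $\ge e$, then starting from $F=0$ and iterating exhibits $M$ as a homotopy colimit of modules built from the $A(-i)$ with $i\ge e$. This proves (2). If $M$ has finite type, each step attaches finitely many cells, which proves (1). For (3), replace $M$ by $(M_{\ge b})_{<d}$ for suitable $b$ and $d$, and filter it by degree.
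\end{proof}

\subsection{Torsion and local modules}\label{sec:torsion}
Let $\T\subseteq\D(A)$ be the localizing subcategory generated by the $\kk(i)$. We call its objects \emph{torsion}. We call $L$ \emph{local} if $\RHom_A(\kk,L)=0$. A module annihilated by some $A_{\ge e}$ is torsion, since it has a finite filtration with quotients annihilated by $\m$. Passing to unions, a module whose cohomology vanishes in large degrees is torsion. For example, $A^*$ is torsion.

Set $\DQ(A)=\D(A)/\T$. We compare this with the quotient used in \cite{BS2} in Section~\ref{sec:noeth}. Since $\T$ is generated by a set, Bousfield localization \cite[Section 7]{Kr} gives a functorial triangle
\begin{equation}\label{eq:tri}
\RG_\m(M)\to M\to\RG_*(\w M)\to
\end{equation}
with first term torsion and third term local. These two properties determine the triangle. The functor $M\mapsto\w M$ preserves coproducts, and $\Ext^j(\w N,\w M)=\Hom_{\D(A)}(N,\RG_*(\w M)[j])$. A bimodule is called torsion or local if it is so as a right module. We write ``left torsion'' and ``left local'' for the other side.

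\begin{lem}\label{lem:bimod}
For a bimodule $M$, the triangle \eqref{eq:tri} lifts to $\D(A^e)$. If $T$ is a torsion bimodule and $L$ is a local bimodule, then $\Hom_{\D(A^e)}(T,L)=0$.
\end{lem}

\begin{proof}
Let $\T^e\subseteq\D(A^e)$ be the localizing subcategory generated by the bimodules $A\otimes_\kk\kk(i)$. Its objects are torsion. Its right orthogonal consists of the local bimodules, because $\RHom_{A^e}(A\otimes_\kk\kk,L)\cong\RHom_A(\kk,L)$. So the localization triangle for $\T^e$ lifts \eqref{eq:tri}. For a torsion bimodule $T$, the third term of this triangle is both torsion and local, hence zero. Thus $T\in\T^e$.
\end{proof}

We reserve the notation
\[
C\xrightarrow{\ \varepsilon\ }A\xrightarrow{\ u\ }Q\to,\qquad R=C^*
\]
for the triangle \eqref{eq:tri} of the bimodule $A$ and the dual of its first term. For every module $M$, the module $M\otimes C$ is torsion, since $M$ lies in the localizing subcategory generated by the $A(i)$. If $F$ is perfect, then $F\otimes Q$ is local, so
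\begin{equation}\label{eq:perf}
\RG_\m(F)\cong F\otimes C,\qquad \RG_*(\w F)\cong F\otimes Q.
\end{equation}

\begin{lem}\label{lem:mult}
The maps $Q\otimes u$ and $u\otimes Q$ from $Q$ to $Q\otimes Q$ are split monomorphisms in $\D(A^e)$.
\end{lem}

\begin{proof}
The cone of $Q\otimes u$ is the torsion bimodule $Q\otimes C[1]$. By Lemma~\ref{lem:bimod}, there is $\mu\colon Q\otimes Q\to Q$ with $\mu(Q\otimes u)=\id$. Then $\mu(u\otimes Q)u=\mu(Q\otimes u)u=u$. An endomorphism of $Q$ is determined by its composite with $u$, again by Lemma~\ref{lem:bimod}. Hence $\mu(u\otimes Q)=\id$.
\end{proof}

\subsection{Noetherian dg-algebras}\label{sec:noeth}

\begin{setup}\label{setup:noeth}
We call $A$ \emph{right Noetherian} if $A^j=0$ for $j>0$, the ring $H^0(A)$ is right Noetherian, and $H(A)$ is a finitely generated right $H^0(A)$-module. We call $A$ \emph{Noetherian} if $A$ and $A^\op$ are right Noetherian. The latter is \cite[Setup 2.5]{BS2}, read on both sides.
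\end{setup}

Let $A$ be right Noetherian. Then $\Db(A)$ denotes the category of modules with finitely generated total cohomology; these have finite type. Call $M$ \emph{almost perfect} if each $H^j(M)$ is finitely generated and $H^j(M)=0$ for $j\gg0$. By killing cohomology from the top down, one finds for each $i$ a perfect module $F$ and a map $F\to M$ with cone in $\D^{\le-i}$.

In \cite{BS2}, the functor $\RG_\m$ is defined by a colimit, and $\DQ(A)$ is the quotient by the category $\DT(A)$ of modules in which every cohomology class is annihilated by some $H^0(A)_{\ge d}$. Clearly $\T\subseteq\DT(A)$.

\begin{lem}\label{lem:compare}
Let $A$ be right Noetherian, and let $M\in\D^{\ge s}$ be a module or a bimodule.
\begin{enumerate}
\item We have $\RG_\m(M)\cong\colim_d\RHom_A(A_{<d},M)$. In particular, $\RG_\m(M)\in\D^{\ge s}$.
\item Morphisms with target $\w M$ are the same in $\D(A)/\T$ and in $\D(A)/\DT(A)$.
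\item If $\kk\otimes Q=0$ and $Q\in\D^{\le c}$ for some $c$, then $\T=\DT(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compute the colimit with a $K$-injective resolution of $M$. Its $d$th term is annihilated by $A_{\ge d}$, so the colimit is torsion. It remains to show that the cone $L=\colim_d\RHom_A(A_{\ge d},M)$ of its map to $M$ is local. All terms of this colimit lie in $\D^{\ge s}$, and $\kk$ is almost perfect. Setting $V_d=\kk\otimes A_{\ge d}$, we therefore have
\[
\uExt^j_A(\kk,L)=\colim_d\uExt^j_A(V_d,M).
\]
The module $V_d$ lies in $\D^{\le0}$ and has cohomology in degrees $\ge d$. Each $H^j(V_d)$ is finite dimensional, because this is true for $\kk\otimes\kk$ and hence for $\kk\otimes A_{<d}$. A map from $V_d$ to a shift of $M$ factors through some $\tau^{\ge t}V_d$, whose cohomology is finite dimensional and so lives in degrees $<e$ for some $e>d$. By Lemma~\ref{lem:basic}(2), the map vanishes on $V_e$. So the colimit is zero.

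(2) We first observe that $\DT(A)\cap\D^+\subseteq\T$. Indeed, an object $T$ of this intersection is the colimit of the $\tau^{\le j}T$, these are finitely built from the modules $H^i(T)$, and $H^i(T)$ is the union of its submodules annihilated by $A_{\ge d}$. By (1), $L=\RG_*(\w M)$ lies in $\D^+$. Hence, for any $T\in\DT(A)$ and $t\ll0$, we have $\Hom(T,L)=\Hom(\tau^{\ge t}T,L)=0$. Thus \eqref{eq:tri} is also the localization triangle of $M$ for $\DT(A)$.

(3) Let $T\in\DT(A)$. For each $t$, the module $\tau^{> t}T$ lies in $\T$, so it is annihilated by $-\otimes Q$. Hence $T\otimes Q\cong(\tau^{\le t}T)\otimes Q\in\D^{\le t+c}$ for every $t$. So $T\otimes Q=0$, and $T\cong T\otimes C\in\T$.
\end{proof}

\section{Local duality and balanced dualizing dg-modules}\label{sec:local}

\subsection{Local duality}

\begin{prop}\label{prop:LD}
The following are equivalent.
\begin{enumerate}
\item $\kk\otimes Q=0$; that is, $\kk\otimes\varepsilon$ is an isomorphism.
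\item For every module $M$, the triangle $M\otimes C\to M\to M\otimes Q\to$ is the triangle \eqref{eq:tri}.
\item There are a torsion bimodule $T$ and a map $\theta\colon T\to A$ in $\D(A^e)$ such that $\kk\otimes\theta$ is an isomorphism.
\end{enumerate}
When these hold, $C$ is a retract of every $T$ as in \textup{(3)}, and for every module or bimodule $M$ we have
\begin{equation}\label{eq:LD}
\RG_\m(M)^*\cong\RHom_A(M,R).
\end{equation}
\end{prop}

\begin{proof}
Assume (1). We must show that $N=M\otimes Q$ is local. For any $f\colon\kk(i)[j]\to N$, the composite $(N\otimes u)f$ factors through $\kk(i)[j]\otimes Q=0$. But $N\otimes u$ is a split monomorphism by Lemma~\ref{lem:mult}, so $f=0$. This proves (2). Taking $M=\kk$ shows that (2) implies (1), and taking $\theta=\varepsilon$ shows that (1) implies (3).

Assume (3). We have $u\theta=0$ by Lemma~\ref{lem:bimod}, so $\kk\otimes u=0$ in $\D(A)$. Then $\kk\otimes u\otimes Q$ is zero. It is also a split monomorphism by Lemma~\ref{lem:mult}. Its source $\kk\otimes Q$ therefore vanishes, which is (1).

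Since $C$ is torsion and $\kk\otimes\theta$ is invertible, so is $C\otimes\theta\colon C\otimes T\to C$. Hence $(\varepsilon\otimes T)(C\otimes\theta)^{-1}$ is a map $C\to T$ over $A$. There is also a map $T\to C$ over $A$, as $u\theta=0$. By Lemma~\ref{lem:bimod}, the only endomorphism of $C$ over $A$ is the identity, so $C$ is a retract of $T$. Finally, \eqref{eq:LD} follows from (2) and \eqref{eq:adj}.
\end{proof}

We say that $A$ \emph{satisfies local duality} when the conditions of Proposition~\ref{prop:LD} hold.

\subsection{Reflexivity of the residue field}
Let $X$ be a bimodule and $I$ a $K$-injective resolution of $X$ over $A^e$. Then $I$ is $K$-injective on each side \cite[Lemma 2.4]{BS2}, so the functors
\[
\DD=\uHom_A(-,I),\qquad \DD'=\uHom_{A^\op}(-,I)
\]
compute $\RHom_A(-,X)$ and $\RHom_{A^\op}(-,X)$. A right module $M$ is \emph{$X$-reflexive} if the evaluation map $\delta_M\colon M\to\DD'\DD M$ is a quasi-isomorphism, and similarly for left modules. For bimodules $T$ and $S$, there are natural isomorphisms
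\begin{align}
\Hom_{\D(A^e)}(T,\DD S)&\cong\Hom_{\D(A^e)}(T\otimes S,X)\cong\Hom_{\D(A^e)}(S,\DD'T),\label{eq:swap1}\\
\RHom_{A^\op}(T,\DD S)&\cong\RHom_{A^e}(T\otimes_\kk S,X)\cong\RHom_A(S,\DD'T).\label{eq:swap2}
\end{align}
They are compatible with forgetting one of the actions, which corresponds to composing with $T\otimes_\kk S\to T\otimes S$.

The next lemma shows that, once $\kk$ is reflexive, every bimodule of finite type is the dual of a torsion bimodule.

\begin{lem}\label{lem:predual}
Assume that the right module $\kk$ is $X$-reflexive. Let $M$ be a bimodule of finite type with $M_i=0$ for $i\ll0$, and put $T=\colim_d\DD(M_{<d})$. Then $T$ is torsion, and the evaluation map $M\to\DD'T$ is a quasi-isomorphism of bimodules.
\end{lem}

\begin{proof}
The right action on $\DD(M_{<d})$ comes from the left action on $M_{<d}$, which is annihilated by $A_{\ge e}$ for $e\gg0$. So each $\DD(M_{<d})$ is torsion, and hence so is $T$.

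By Lemma~\ref{lem:basic}(3), each $M_{<d}$ is $X$-reflexive as a right module. The tower $H(\DD'\DD M_{<d})$ is thus isomorphic to the tower $H(M_{<d})$, which is eventually constant in each degree. As $\DD'T$ is the homotopy limit of the $\DD'\DD M_{<d}$, the Milnor sequence gives $H(\DD'T)\cong\lim_dH(M_{<d})=H(M)$. This isomorphism is inverse to the map induced by evaluation.
\end{proof}

\begin{thm}\label{thm:key}
Let $X$ be a bimodule of finite type, and assume that $\kk$ is $X$-reflexive on both sides. Then $A$ and $A^\op$ satisfy local duality. Moreover:
\begin{enumerate}
\item If $\RHom_A(\kk,X)$ has cohomology in degrees bounded above, then so does $C$.
\item If $X\in\D^{\ge s}$ and $\RHom_A(\kk,X)\in\D^{\le t}$, then $C\in\D^{\le t-s}$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $X$ by a quasi-isomorphic subbimodule $X_{\ge b}$, we may assume that $X_i=0$ for $i<b$. Put
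\[
T=\colim_d\DD(X_{<d}),\qquad S=\colim_d\DD'(A_{<d}).
\]
By Lemma~\ref{lem:predual}, $T$ is torsion and $X\cong\DD'T$. By the same lemma over $A^\op$, we have $A\cong\DD S$. The surjections $A\to A_{<d}$ induce a map $\iota\colon S\to\DD'A\cong X$. Let
\[
\theta\colon T\to\DD S\cong A
\]
be the map in $\D(A^e)$ corresponding under \eqref{eq:swap1} to $S\xrightarrow{\iota}X\cong\DD'T$. We claim that $\kk\otimes\theta$ is an isomorphism.

By \eqref{eq:adj}, it suffices to prove that $\RHom_{A^\op}(\theta,\kk)$ is an isomorphism. Its source is one-dimensional, spanned by the augmentation $\pi\colon A\to\kk$. Since the left module $\kk$ is $X$-reflexive, \eqref{eq:swap2} computes its target:
\[
\RHom_{A^\op}(T,\kk)\cong\RHom_{A^\op}(T,\DD\DD'\kk)\cong\RHom_A(\DD'\kk,\DD'T)\cong\RHom_A(\DD'\kk,X)=\DD\DD'\kk\cong\kk.
\]
So we need only check that $\pi\theta\ne0$ as a map of left modules. Let $\kappa\colon\DD'\kk\to S$ be the map from the first term of the colimit. Under $A\cong\DD S$ and $\kk\cong\DD\DD'\kk$, the map $\pi$ becomes $\DD\kappa$. By the naturality and compatibility of \eqref{eq:swap1} and \eqref{eq:swap2}, the class $\pi\theta$ therefore corresponds to $\iota\kappa\colon\DD'\kk\to X$. This map is evaluation at $1\in\kk$. In other words it is $\delta_\kk(1)$, which is nonzero. The claim follows.

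By Proposition~\ref{prop:LD}, $A$ satisfies local duality and $C$ is a retract of $T$. The hypothesis is symmetric, so $A^\op$ satisfies local duality too. Finally, $X_{<d}$ is finitely built by extensions from the modules $\kk(-i)[-j]$ for which $H^j(X)_i\ne0$. Hence $\DD(X_{<d})$ is built by extensions from the corresponding $(\DD\kk)(i)[j]$. We have $i\ge b$, and in case (2) also $j\ge s$. So the bounds in (1) and (2) hold for $T$, and therefore for $C$.
\end{proof}

\subsection{Balanced dualizing dg-modules}
We now specialize to bimodules whose $\Ext$ from the residue field is one-dimensional. The first result requires no Noetherian hypothesis. Let $C'\to A\to Q'\to$ be the analogue of $C\to A\to Q\to$ for the left action.

\begin{prop}\label{prop:onedim}
Let $X$ be a bimodule of finite type such that $\uExt^*_A(\kk,X)$ and $\uExt^*_{A^\op}(\kk,X)$ are one-dimensional. Shift $X$ so that $\RHom_A(\kk,X)\cong\kk$. Then:
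\begin{enumerate}
\item $\kk$ is $X$-reflexive on both sides, and $C\cong C'$ over $A$ in $\D(A^e)$.
\item $\RG_\m(R)\cong A^*\cong\RG_{\m^\op}(R)$ in $\D(A^e)$.
\item $R\cong X$ in $\D(A)$ and in $\D(A^\op)$. If $\RG_\m(X)\cong A^*$ in $\D(A^e)$, then $R\cong X$ in $\D(A^e)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A module with one-dimensional cohomology is a shift of $\kk$. So $\DD'\DD\kk$ and $\DD\DD'\DD\kk$ are shifts of $\kk$. The identity $\DD(\delta_\kk)\circ\delta_{\DD\kk}=\id$ shows that $\DD(\delta_\kk)$ is an isomorphism. Comparing bidegrees gives $\DD'\DD\kk\cong\kk$. Thus $\delta_\kk$ is a nonzero endomorphism of $\kk$, hence an isomorphism. In particular $\DD'\kk\cong\kk$, and the same argument applies on the left.

By Theorem~\ref{thm:key}, we have $\kk\otimes Q=0=Q'\otimes\kk$, and the cohomologies of $C$ and $C'$ vanish in large degrees. So $C$ and $C'$ are torsion on both sides. By Lemma~\ref{lem:bimod} and its opposite, there are maps $C\to C'\to C$ over $A$, and they are mutually inverse. Consequently $Q\cong Q'$ and
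\begin{equation}\label{eq:both}
\kk\otimes Q=0=Q\otimes\kk.
\end{equation}

(2) In the triangle $A^*\to R\to Q^*[1]\to$, the first term is torsion on both sides. The third is local on both sides, by \eqref{eq:adj} and \eqref{eq:both}.

(3) The module $A^*/\kk$ lies in the localizing subcategory generated by the $\kk(i)$ with $i\ge1$, and there are no nonzero maps from these to cohomological shifts of $X$. Hence a nonzero map $\kk\to X$ in $\D(A)$ extends to a map $\eta\colon A^*\to X$. Since $\RHom_A(\kk,A^*)\cong\kk$, the cone of $\eta$ is local.

Next, $\RHom_A(Q,\kk)\cong(Q\otimes\kk)^*=0$. By Lemma~\ref{lem:basic}(3), $\RHom_A(Q,X_{<d})=0$ for all $d$. As $X$ is the homotopy limit of the $X_{<d}$, we get $\RHom_A(Q,X)=0$. Therefore, in $\D(A)$,
\[
X\cong\RHom_A(C,X)\cong\RHom_A(C,A^*)\cong R,
\]
where the middle isomorphism is induced by $\eta$. The statement for $\D(A^\op)$ follows by symmetry. If $\RG_\m(X)\cong A^*$ as bimodules, we may take $\eta$ to be a bimodule map, and then the displayed isomorphisms hold in $\D(A^e)$.
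\end{proof}

\begin{dfn}[{\cite[Definitions 3.8 and 3.13]{BS2}, following \cite{FIJ,Ye}}]\label{def:dualizing}
Let $A$ be Noetherian. A bimodule $X$ is \emph{dualizing} if $\DD$ and $\DD'$ interchange $\Db(A)$ and $\Db(A^\op)$, and the modules $M$, $M\otimes X$, $N$, $X\otimes N$ are $X$-reflexive for all $M\in\Db(A)$ and $N\in\Db(A^\op)$. It is \emph{balanced dualizing} if also $\RG_\m(X)\cong A^*\cong\RG_{\m^\op}(X)$ in $\D(A^e)$.
\end{dfn}

By Lemma~\ref{lem:compare}(1), it does not matter here which definition of $\RG_\m$ is used.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
A balanced dualizing $X$ lies in $\Db(A)$ and $\Db(A^\op)$, being the dual of $A$. It satisfies $\RHom_A(\kk,X)\cong\RHom_A(\kk,A^*)\cong\kk$, and likewise on the left.

Conversely, let $X$ be as in the statement. By Proposition~\ref{prop:onedim} and Theorem~\ref{thm:key}, the bimodule $R$ is a shift of $X$ on each side, its derived torsion on each side is $A^*$, and \eqref{eq:LD} holds on each side. It remains to prove that $R$ is dualizing. For the rest of the proof, $\DD$ and $\DD'$ are formed with respect to $R$. Choose $s$ with $R\in\D^{\ge s}$. Then
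\begin{equation}\label{eq:wayout}
\DD(\D^{\le i})\subseteq\D^{\ge s-i},\qquad \DD(\D^{\ge i})\subseteq\D^{\le -i},
\end{equation}
where the second inclusion follows from \eqref{eq:LD} and Lemma~\ref{lem:compare}(1). The same inclusions hold for $\DD'$.

Let $M\in\Db(A)$. By \eqref{eq:wayout}, $\DD M$ is cohomologically bounded. Each $H^j(\DD M)$ agrees with $H^j(\DD F)$ for a sufficiently good perfect approximation $F\to M$, and so it is finitely generated. Thus $\DD M\in\Db(A^\op)$. The same argument applies to $\DD'$.

By \eqref{eq:LD}, we have $\RHom_A(R,R)\cong\RG_\m(R)^*\cong A$. The homothety map $A\to\RHom_A(R,R)$ is left $A$-linear and sends $1$ to the nonzero class $\id_R$, so it is an isomorphism. By symmetry, so is $A\to\RHom_{A^\op}(R,R)$. Hence perfect modules on either side are $R$-reflexive.

Now let $M$ be almost perfect, and choose $F\to M$ with $F$ perfect and with cone $K\in\D^{\le-i}$. The cone of $\delta_M$ is isomorphic to the cone of $\delta_K$, and $\DD'\DD K\in\D^{\le-i-s}$ by \eqref{eq:wayout}. Since $i$ is arbitrary, $M$ is $R$-reflexive. The same holds on the left. All the modules listed in Definition~\ref{def:dualizing} are almost perfect, so $R$ is dualizing.
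\end{proof}

\section{Serre duality}\label{sec:serre}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (4) says that $\kk\otimes Q=0$.

(4) $\Rightarrow$ (2). Put $P^\vee=\RHom_A(P,A)$. By Proposition~\ref{prop:LD}, we have $\RG_*(\w M)\cong M\otimes Q$. Since $P$ is perfect,
\[
\Ext^j(\w P,\w M)\cong H^j(M\otimes Q\otimes P^\vee)_0.
\]
By \eqref{eq:adj}, the dual of this space is $\Hom_{\D(A)}(M,(Q\otimes P^\vee)^*[-j])$, and $(Q\otimes P^\vee)^*\cong P\otimes Q^*$. The module $Q^*$ is local, because $\RHom_A(\kk,Q^*)\cong(\kk\otimes Q)^*=0$. Hence $P\otimes Q^*$ is local, and
\[
\Ext^j(\w P,\w M)^*\cong\Ext^{-j}\bigl(\w M,\w{P\otimes Q^*}\bigr).
\]
In the triangle $P\otimes Q^*\to P\otimes A^*\to P\otimes R\to$, the middle term is torsion. So $P\otimes Q^*\cong P\otimes R[-1]$ in $\DQ(A)$. All these isomorphisms are natural.

(2) $\Rightarrow$ (1). Take $P=A$ and $\omega=\w R[-1]$.

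(4) $\Rightarrow$ (3). The functor $\Ext^0(\w A,\w M)\cong H^0(M\otimes Q)_0$ preserves coproducts.

For the remaining implications, use Lemma~\ref{lem:basic}(1) to write $\kk=\hocolim F_i$ with the $F_i$ perfect. Fix $j,n\in\Z$, and put $G_i=F_i(n)[j]$. Then $\hocolim\w{G_i}=0$, while \eqref{eq:perf} gives
\begin{equation}\label{eq:tate}
H^j(\kk\otimes Q)_n\cong\colim_i\RR^0\Gamma(\w{G_i}).
\end{equation}

(3) $\Rightarrow$ (4). If $\w A$ is compact, the right side of \eqref{eq:tate} is $\RR^0\Gamma(\hocolim\w{G_i})=0$.

(1) $\Rightarrow$ (4). The dual of \eqref{eq:tate} is $\lim_i\Ext^0(\w{G_i},\omega)$. By the Milnor sequence, this is a quotient of $\Ext^0(\hocolim\w{G_i},\omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflexive}]
Theorem~\ref{thm:key} gives condition (4) of Theorem~\ref{thm:main} for $A$ and for $A^\op$.
\end{proof}

\begin{remark}
The converse of Theorem~\ref{thm:reflexive} holds when $C^*$ and $(C')^*$ have finite type. Indeed, in that case $C\cong C'$, as in the proof of Proposition~\ref{prop:onedim}(1). Serre duality on both sides then gives $\RHom_A(\kk,R)\cong\kk\cong\RHom_{A^\op}(\kk,R)$, so one may take $X=R$.
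\end{remark}

\subsection{The Noetherian case}
For right Noetherian $A$, the criterion can be phrased in the singularity category, the quotient of $\Db(A)$ by the perfect modules. It says that the tower $(A_{<d})_d$ is zero as a pro-object of that category.

\begin{prop}
A right Noetherian dg-algebra $A$ satisfies Serre duality if and only if, for every $d$, there is $e\ge d$ such that $A_{<e}\to A_{<d}$ factors in $\D(A)$ through a perfect module.
\end{prop}

\begin{proof}
For $M\in\D^+$, Lemma~\ref{lem:compare}(1) gives $H^0\RG_\m(M)_0=\colim_e\Hom_{\D(A)}(A_{<e},M)$. If $A$ satisfies Serre duality, then $\RG_\m=-\otimes C$ preserves homotopy colimits. Write $A_{<d}=\hocolim F_i$ with the $F_i$ perfect. The class of the identity in $H^0\RG_\m(A_{<d})_0$ then comes from some $F_i$, which gives the factorization.

Conversely, the factorizations interleave the tower $(A_{<e})$ with a tower $(P_e)$ of perfect modules. So $H^0\RG_\m(M)_0=\colim_e\Hom_{\D(A)}(P_e,M)$ on $\D^+$, and the functor on the right preserves homotopy colimits. Writing $\kk=\hocolim F_i$ and using \eqref{eq:perf}, we get $H(\kk\otimes C)\cong\colim_iH\RG_\m(F_i)\cong H\RG_\m(\kk)=\kk$, compatibly with the maps to $\kk$.
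\end{proof}

We say that $A$ has \emph{finite local cohomological dimension} if there is $c\geq 0$ with $\RG_\m(N)\in\D^{\le c}$ for all finitely generated $H^0(A)$-modules $N$. Part (3) below is included to show that Theorem~\ref{thm:main} covers the previously understood range; compare \cite{YZ,Jo1,BSS}.

\begin{cor}\label{cor:either}
Assume one of the following.
\begin{enumerate}
\item $A$ is Noetherian and has a dualizing dg-module, not necessarily balanced.
\item $A$ is Noetherian, and some bimodule $X$ in $\Db(A)$ and $\Db(A^\op)$, not assumed dualizing, satisfies $\RG_\m(X)\cong A^*\cong\RG_{\m^\op}(X)$ in $\D(A^e)$.
\item $A$ is right Noetherian and has finite local cohomological dimension.
\end{enumerate}
Then $R$ is cohomologically bounded, $\DQ(A)$ equals the category $\D(A)/\DT(A)$ of \cite{BS2}, and
\[
\RR^j\Gamma(\w M)^*\cong\Ext^{-j-1}(\w M,\w R)\quad\text{for all $M\in\D(A)$ and $j\in\Z$.}
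\]
In case \textup{(2)}, $X\cong R$ in $\D(A^e)$, and $X$ is automatically balanced dualizing.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}, the first statement will follow once we know that $\kk\otimes Q=0$ and that $C$ is cohomologically bounded above. In cases (1) and (2), this follows from Theorem~\ref{thm:key}, using Proposition~\ref{prop:onedim}(1) in case (2). The last statement follows from Proposition~\ref{prop:onedim}(3) and Theorem~\ref{thm:balanced}.

In case (3), the functor $N\mapsto\RG_*(\w N)$ sends $\Db(A)\cap\D^{\le t}$ into $\D^{\le t+c}$. In particular, $Q\in\D^{\le c}$. Choose $F\to\kk$ with $F$ perfect and with cone $K\in\D^{\le-i}$. Then $K\otimes Q\in\D^{\le c-i}$, and $F\otimes Q\cong\RG_*(\w K)[-1]\in\D^{\le c-i+1}$. Hence $\kk\otimes Q\in\D^{\le c-i+1}$ for every $i$, and so it is zero.
\end{proof}

In case (2), the spaces $\RR^j\Gamma(\w M)$ are finite dimensional for $M\in\Db(A)$, by \eqref{eq:tri} and \eqref{eq:LD}. We therefore recover Theorem~\ref{thm:BS}.

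\begin{example}
The hypothesis of Theorem~\ref{thm:reflexive} is strictly weaker than that of Theorem~\ref{thm:BS}, even for Noetherian algebras. It holds with $X=A$ whenever $\kk$ is perfect on both sides. Rogalski--Sierra \cite{RS} constructed Noetherian connected graded algebras of global dimension four that are not Artin--Schelter Gorenstein. These have no balanced dualizing complex, by \cite[Section 3]{DW}.
\end{example}

The next example is in the spirit of Sierra's right Noetherian algebra of infinite cohomological dimension \cite{Si}.

\begin{example}\label{ex:fail}
Let
\[
A=\kk\langle x,y,z\rangle/(xy-yx,\ y^2,\ xz,\ yz,\ zy,\ z^2),
\]
with zero differential. The variables have internal degree $1$, and their cohomological degrees are $|x|=|y|=0$ and $|z|=-1$. Then $B=H^0(A)=\kk[x,y]/(y^2)$ is both a subalgebra and a quotient of $A$. As a right $B$-module, $A\cong B\oplus N(-1)[1]$, where $N=B/(y)$. So $A$ is right Noetherian. We claim that it does not satisfy Serre duality.

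Otherwise $\w A$ is compact. We have $\w A\cong\w\m$, and $\m=(x,y)B\oplus zA$ as right $A$-modules, with $zA\cong N(-1)[1]$. So $\w N$ is compact. Write $N=\hocolim G_i$, where the $G_i$ are the finite truncations of a minimal $B$-free resolution of $N$, regarded as $A$-modules. Then $\w N$ is a retract of some $\w{G_i}$. Restricting to $B$ and inverting $x$ defines a functor $\DQ(A)\to\D(B[x^{-1}])$. Applying it shows that $\kk[x^{\pm1}]$ is perfect over $\kk[x^{\pm1},y]/(y^2)$, which is false.

There is no dualizing object in $\D(A)/\DT(A)$ either. By Lemma~\ref{lem:compare}(2), the proof of (1) $\Rightarrow$ (4) in Theorem~\ref{thm:main} applies verbatim to that quotient.
\end{example}

\begin{remark}\label{rem:open}
We have not been able to decide whether every dg-algebra that is Noetherian on both sides satisfies Serre duality. By Corollary~\ref{cor:either}(3), a counterexample would have infinite local cohomological dimension. As far as we know, it is open whether this can happen even for an ordinary Noetherian connected graded algebra; see \cite{SV,Si}.
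\end{remark}

\section{Application to Gorenstein dg-algebras}\label{sec:app}

Following \cite[Definition 2.7]{BS2}, a Noetherian dg-algebra $A$ is \emph{Gorenstein} if it satisfies three conditions: duality into $A$ interchanges $\Db(A)$ and $\Db(A^\op)$; all objects of these two categories are $A$-reflexive; and $\RHom_A(\kk,A)\cong\kk(a)[-n]$ for some $a,n\in\Z$. The following is \cite[Conjecture 3.22]{BS2}, which was proved there for graded commutative $A$ and for $A$ with finite dimensional cohomology.

\begin{cor}\label{cor:conj}
Every Gorenstein dg-algebra $A$ has a balanced dualizing dg-module, and it is isomorphic to $A(-a)[n]$ in $\D(A)$ and in $\D(A^\op)$. Consequently,
\[
\RR^j\Gamma(\w M)^*\cong\Ext^{n-1-j}(\w M,\w{A(-a)})\quad\text{for all $M\in\D(A)$ and $j\in\Z$.}
\]
\end{cor}

\begin{proof}
The left module $\RHom_A(\kk,A)$ is a shift of $\kk$, and its dual is $\kk$ by reflexivity. So $\uExt^*_{A^\op}(\kk,A)$ is one-dimensional. Now apply Theorem~\ref{thm:balanced}, Proposition~\ref{prop:onedim}(3) and Theorem~\ref{thm:reflexive} with $X=A(-a)[n]$.
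\end{proof}

The displayed isomorphism used only Proposition~\ref{prop:onedim} and Theorem~\ref{thm:reflexive}. It therefore holds for every connected dg-algebra of finite type with $\RHom_A(\kk,A)\cong\kk(a)[-n]\cong\RHom_{A^\op}(\kk,A)$, whether or not it is Noetherian or cohomologically bounded.

Finally, \cite[Theorems 5.1 and 5.6]{BS2} are stated for Gorenstein dg-algebras that have a balanced dualizing dg-module. By Corollary~\ref{cor:conj}, the second assumption is superfluous. Write $\D_{\mathrm{qgr}}(A)$ for the image of $\Db(A)$ in $\DQ(A)$, and $\D_{\mathrm{sg}}(A)$ for the singularity category.

\begin{cor}
Let $A$ be a Gorenstein dg-algebra.
\begin{enumerate}
\item For all $M\in\Db(A)$ and $i\in\Z$, the truncation $\RG_*(\w M)_{\ge i}$ lies in $\Db(A)$.
\item If $a=0$, then $\D_{\mathrm{sg}}(A)\simeq\D_{\mathrm{qgr}}(A)$. If $a>0$, then $\D_{\mathrm{qgr}}(A)$ has a semiorthogonal decomposition into $a$ exceptional objects and a copy of $\D_{\mathrm{sg}}(A)$. If $a<0$, then $\D_{\mathrm{sg}}(A)$ has a semiorthogonal decomposition into $-a$ exceptional objects and a copy of $\D_{\mathrm{qgr}}(A)$. \qed
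\end{enumerate}
\end{cor}

\begin{thebibliography}{BSS}

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BV]{BV} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[BSS]{BSS} M. K. Brown, A. J. Soto Levins, and P. Sridhar, \emph{Existence of balanced dualizing dg-modules}, arXiv:2506.02398.

\bibitem[BS1]{BS1} M. K. Brown and P. Sridhar, \emph{Orlov's theorem for dg-algebras}, arXiv:2312.17422.

\bibitem[BS2]{BS2} M. K. Brown and P. Sridhar, \emph{Serre duality for dg-algebras}, arXiv:2410.07204.

\bibitem[Chr]{Chr} L. W. Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

\bibitem[DW]{DW} Z.-C. Dong and Q.-S. Wu, \emph{Non-commutative Castelnuovo--Mumford regularity and AS-regular algebras}, arXiv:0808.0407.

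\bibitem[DGI]{DGI} W. G. Dwyer, J. P. C. Greenlees, and S. Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006), 357--402.

\bibitem[FIJ]{FIJ} A. Frankild, S. Iyengar, and P. J{\o}rgensen, \emph{Dualizing differential graded modules and Gorenstein differential graded algebras}, J. London Math. Soc. (2) \textbf{68} (2003), 288--306.

\bibitem[Har]{Har} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math., vol. 20, Springer, 1966.

\bibitem[J1]{Jo1} P. J{\o}rgensen, \emph{Serre-duality for $\mathrm{Tails}(A)$}, Proc. Amer. Math. Soc. \textbf{125} (1997), 709--716.

\bibitem[J2]{Jo2} P. J{\o}rgensen, \emph{Local cohomology for non-commutative graded algebras}, Comm. Algebra \textbf{25} (1997), 575--591.

\bibitem[Kr]{Kr} H. Krause, \emph{Localization theory for triangulated categories}, Triangulated categories, London Math. Soc. Lecture Note Ser., vol. 375, Cambridge Univ. Press, 2010, pp. 161--235.

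\bibitem[Ne]{Ne} A. Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[RS]{RS} D. Rogalski and S. J. Sierra, \emph{Some projective surfaces of GK-dimension $4$}, Compos. Math. \textbf{148} (2012), 1195--1237.

\bibitem[Si]{Si} S. J. Sierra, \emph{Geometric idealizer rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 457--500.

\bibitem[SV]{SV} J. T. Stafford and M. Van den Bergh, \emph{Noncommutative curves and noncommutative surfaces}, Bull. Amer. Math. Soc. \textbf{38} (2001), 171--216.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997), 662--679.

\bibitem[Ye]{Ye} A. Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra \textbf{153} (1992), 41--84.

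\bibitem[YZ]{YZ} A. Yekutieli and J. J. Zhang, \emph{Serre duality for noncommutative projective schemes}, Proc. Amer. Math. Soc. \textbf{125} (1997), 697--707.

\end{thebibliography}

\end{document}
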